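# One Iteration Rule for [In]Correctness Transformational Program Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cousot showed that Hoare-style logics for correctness, incorrectness, termination and nontermination are abstractions of a relational semantics, and calculated proof systems for them. We give an elementary proof of this result. His two new logics differ by one quantifier. They share one set of rules, and one short argument about the runs of a loop proves these rules sound and complete, including breaks and unbounded nondeterminism. The rest of his taxonomy reduces to these two logics. His two iteration rules need repair as printed, so we give counterexamples and prove the repaired rules sound and complete too.

## 1 Introduction

A program logic has a theory, which is its set of true formulas, and a proof system, which should derive exactly that theory. Cousot [6] studies both for a nondeterministic imperative language, with postconditions that may mention nontermination $\bot$. His main result is not stated as a single numbered theorem. It has three parts.

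- **(A)** The theory of each logic in his taxonomy is an abstract interpretation of the right image transformer of the natural relational semantics.
- **(B)** The extended Hoare logic (his Application I) and the logic of possible accessibility or nontermination (his Application II) have sound and complete structural proof systems.
- **(C)** The other logics of the taxonomy also have sound and complete proof systems.

As in [6], assertions are arbitrary sets, and inclusions between them are side conditions.

### 1.1 The Calculational Approach

The proof in [6] abstracts the fixpoint semantics of a loop, approximates the resulting fixpoints by induction principles, and converts the outcome into rules by Aczel's correspondence. Each logic has its own principles, some transfinite, and its own calculation, which takes several pages for each logic in (B). Earlier direct proofs treat partial correctness, total correctness, reachability and divergence by separate rules (Sect. II.5).

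### 1.2 The Approach by Runs

The first logic in (B) says that *every* execution is acceptable, and the second that *some* execution is. We keep this quantifier as a parameter. A loop is verified by an invariant and a relation along which its iterations descend. The relation must be well-founded unless nontermination is acceptable.

This one rule covers the four cases just listed. Its proof needs no ordinals, fixpoint abstraction or deductive-system correspondence. We use only the axiom of dependent choice and Tarski's theorem, the latter just to read the semantics.

The iteration rules printed in [6] cannot be proved correct literally: the first is incomplete, and the second is unsound and incomplete. We prove (B) for the full theories of both logics, first with our rule and then with repaired forms of the printed rules.

### 1.3 The Structure of the Paper

Part I defines the theories and proves (A). Part II proves (B) and (C), and then returns to the rules of [6].

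# Part I: The Theories of the Logics

## I.1 Relational Semantics

Statements are

$$\mathtt S::=\texttt{x = A}\mid\texttt{x = [a,b]}\mid\texttt{skip}\mid\texttt{break}\mid\texttt{S;S}\mid\texttt{if (B) S else S}\mid\texttt{while (B) S}.$$

The bounds $a,b$ may be infinite. Let $\Sigma$ be the set of states and $\Sigma_\bot\triangleq\Sigma\cup\{\bot\}$. We write $B\subseteq\Sigma$ for the states satisfying the test `B`, and $Q^\bot\triangleq Q\cap\{\bot\}$.

An *outcome* is a state $\tau$ (normal exit), a tagged state $\mathsf{br}\,\tau$ (exit by a break), or $\bot$. We collect the three relations of [6, Sect. II.1] into one relation $[\![\mathtt S]\!]$, and write $[\![\mathtt S]\!]\sigma$ for the set of outcomes from $\sigma$.

$$\begin{aligned}
[\![\texttt{x = A}]\!]\sigma&\triangleq\{\sigma[\mathtt x\leftarrow\mathcal A[\![\mathtt A]\!]\sigma]\},&[\![\texttt{skip}]\!]\sigma&\triangleq\{\sigma\},\\
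[\![\texttt{x = [a,b]}]\!]\sigma&\triangleq\{\sigma[\mathtt x\leftarrow i]\mid i\in\mathbb Z,\ a\le i\le b\},&[\![\texttt{break}]\!]\sigma&\triangleq\{\mathsf{br}\,\sigma\},\\
[\![\mathtt S_1;\mathtt S_2]\!]\sigma&\triangleq([\![\mathtt S_1]\!]\sigma\setminus\Sigma)\cup\textstyle\bigcup_{\tau\in[\![\mathtt S_1]\!]\sigma\cap\Sigma}[\![\mathtt S_2]\!]\tau.
\end{aligned}$$

A conditional has the outcomes of its first branch if $\sigma\in B$, and those of its second branch otherwise.

The *moves* of $\mathtt W=\texttt{while (B) S}$ from $\sigma$ are as follows.

- If $\sigma\notin B$, the only move *stops* with result $\sigma$.
- If $\sigma\in B$, there is one move for each outcome in $[\![\mathtt S]\!]\sigma$. The outcome $\tau\in\Sigma$ *continues* to $\tau$, written $\sigma\to\tau$. The outcome $\mathsf{br}\,\tau$ *stops* with result $\tau$. The outcome $\bot$ *stops* with result $\bot$.

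Let $E$ relate each state to the results of its stopping moves. With "$;$" for composition of relations, the semantics of [6] is

$$[\![\mathtt W]\!]\triangleq\big((\mathsf{lfp}\,\lambda X.\ \mathsf{id}\cup({\to};X))\,;E\big)\ \cup\ \mathsf{gfp}\,\lambda X.\ ({\to};X),$$

where the fixpoints are taken in $\wp(\Sigma\times\Sigma)$ and $\wp(\Sigma\times\{\bot\})$ respectively.

A *run* is a sequence of consecutive moves that either ends with a stopping move or is infinite. Its *result* is the result of that last move, or $\bot$ if it is infinite.

**Lemma 1 (Runs).** *$[\![\mathtt W]\!]\sigma$ is the set of results of the runs from $\sigma$.*

*Proof.* By Tarski's theorem [16], for an increasing $F$ on a powerset, $\mathsf{lfp}\,F$ is the least $X$ with $F(X)\subseteq X$, and $\mathsf{gfp}\,F$ is the greatest $X$ with $X\subseteq F(X)$.

So the least fixpoint above is $\to^*$. The greatest is $D\times\{\bot\}$, where $D$ is the largest set in which every state has a $\to$-successor in $D$. The states that start an infinite run form such a set. By dependent choice, every state of such a set starts an infinite run. ∎

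## I.2 The Universal and Existential Theories

Let $\mathsf m\in\{\forall,\exists\}$, read "every" or "some". For $P,T\subseteq\Sigma$ and $Q\subseteq\Sigma_\bot$, the formula $\{P\}\,\mathtt S\,\{Q,T\}_{\mathsf m}$ is *true* when

$$\forall\sigma\in P.\ \ \mathsf m\,o\in[\![\mathtt S]\!]\sigma.\ \ o\in Q\cup\mathsf{br}\,T.\tag{1}$$

For $\mathsf m=\forall$ this is the extended Hoare formula $\{P\}\,\mathtt S\,\{ok:Q,\ br:T\}$. For $\mathsf m=\exists$ it is possible accessibility or nontermination.

The latter logic is described in [6] by (1), but formally defined as "$\{P\}\,\mathtt S\,\{Q,\emptyset\}_\exists$ or $\{P\}\,\mathtt S\,\{\emptyset,T\}_\exists$". A proof system for (1) serves both readings.

*Relational* assertions also mention the values $z\in Z$ of auxiliary variables, such as the initial state. They are families $P_z,Q_z,T_z$, and a relational formula is true when (1) holds for each $z$.

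## I.3 The Taxonomy as an Abstraction

For a relation $r$, let $\mathsf{post}(r)X$ be the image of $X$ and let $\mathsf{pre}(r)\triangleq\mathsf{post}(r^{-1})$. Their duals are $\widetilde{\mathsf{post}}(r)\triangleq\neg\circ\mathsf{post}(r)\circ\neg$ and $\widetilde{\mathsf{pre}}(r)\triangleq\neg\circ\mathsf{pre}(r)\circ\neg$. We have the Galois connection

$$\mathsf{post}(r)X\subseteq Y\iff X\subseteq\widetilde{\mathsf{pre}}(r)Y,\tag{2}$$

since both sides say that every $r$-successor of an element of $X$ is in $Y$.

A theory in the taxonomy of [6, Figs. 1–3] is built in four steps.

1. Take the natural semantics $r$, which is $[\![\mathtt S]\!]$ with the tags erased, or the angelic one, which also drops $\bot$.
2. Take one of the four transformers $t$ of $r$, applied for each $z$ in the relational case. Form $\{\langle X,Y\rangle\mid tX\subseteq Y\}$ or $\{\langle X,Y\rangle\mid Y\subseteq tX\}$.
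3. Optionally discard the formulas that allow $\bot$, add or remove $\bot$ in postconditions, or project out $z$. These operations act formula by formula, so each is $\mathsf{post}(\rho)$ for a relation $\rho$ between formulas.
4. Optionally take the complement, to obtain a logic of disproofs.

**Theorem 2 (A).** *Steps 2 and 3 take the graph of $t$ to a theory by lower adjoints of Galois connections. Every theory of the taxonomy is the image of $\{\mathsf{post}[\![\mathtt S]\!]\}$ under a lower adjoint that does not depend on $\mathtt S$.*

*Proof.* Let $({\supseteq},{\subseteq})$ be the componentwise relation on pairs. Then

$$\begin{aligned}
&\mathsf{post}({\supseteq},{\subseteq})\,\{\langle X',tX'\rangle\mid X'\}\\
={}&\{\langle X,Y\rangle\mid\exists X'\supseteq X.\ tX'\subseteq Y\}&&\text{(def. }\mathsf{post})\\
={}&\{\langle X,Y\rangle\mid tX\subseteq Y\}&&(t\text{ is increasing}),
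\end{aligned}$$

and dually for $({\subseteq},{\supseteq})$. So steps 2 and 3 are right images, which are lower adjoints by (2).

Since $[\![\mathtt S]\!]\sigma=\mathsf{post}[\![\mathtt S]\!]\{\sigma\}$, the theory is a function $\mathrm{Th}$ of $\mathsf{post}[\![\mathtt S]\!]$. For a set $H$ of transformers and a set $\Phi$ of formulas, put

$$\alpha(H)\triangleq\textstyle\bigcap_{f\in H}\mathrm{Th}(f),\qquad\gamma(\Phi)\triangleq\{f\mid\Phi\subseteq\mathrm{Th}(f)\}.$$

Then $\alpha(H)\supseteq\Phi\iff H\subseteq\gamma(\Phi)$, and $\alpha(\{f\})=\mathrm{Th}(f)$. ∎

# Part II: The Proof Systems of the Logics

## II.1 The Rules

Fix $\mathsf m$, and omit it from formulas. For the four basic statements, $\{P\}\,\mathtt S\,\{Q,T\}$ is an axiom with side condition (1). For instance, this condition is $P\subseteq T$ for `break`. The other three rules are

$$\frac{\{P\}\,\mathtt S_1\,\{R\cup Q^\bot,\,T\}\qquad\{R\}\,\mathtt S_2\,\{Q,T\}}{\{P\}\,\mathtt S_1;\mathtt S_2\,\{Q,T\}}\tag{Seq}$$

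$$\frac{\{P\cap B\}\,\mathtt S_1\,\{Q,T\}\qquad\{P\setminus B\}\,\mathtt S_2\,\{Q,T\}}{\{P\}\,\texttt{if (B) }\mathtt S_1\texttt{ else }\mathtt S_2\,\{Q,T\}}\tag{If}$$

$$\frac{\begin{array}{c}P\subseteq I\qquad I\setminus B\subseteq Q\qquad\bot\in Q\ \text{ or }\ \prec\text{ is well-founded}\\[2pt]\forall\sigma\in I\cap B.\ \ \{\{\sigma\}\}\ \mathtt S\ \{\{\tau\in I\mid\tau\prec\sigma\}\cup Q^\bot,\ Q\cap\Sigma\}\end{array}}{\{P\}\,\texttt{while (B) S}\,\{Q,T\}}\tag{While}$$

The parameters are sets $R,I\subseteq\Sigma$ and an arbitrary relation $\prec$ on $I$. *Well-founded* means that there is no infinite sequence $\sigma_0\succ\sigma_1\succ\cdots$.

## II.2 Soundness and Completeness

Call a rule *exact* when its conclusion is true if and only if its premises are true for some choice of its parameters.

**Lemma 3 (Iteration).** *Rule (While) is exact, for both values of $\mathsf m$.*

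*Proof.* Call a run *good* if its result is in $Q$. By Lemma 1, the conclusion says that $\mathsf m$ run from each state of $P$ is good.

Call a move from $\sigma$ *admissible* if it stops with a result in $Q$, or continues to some $\tau\in I$ with $\tau\prec\sigma$. By the definition of moves, the premise $I\setminus B\subseteq Q$ and the premise on the body together say that

$$\text{for each }\sigma\in I,\ \ \mathsf m\text{ move from }\sigma\text{ is admissible.}\tag{3}$$

*Soundness.* By (3), $\mathsf m$ run from a state of $I$ has only admissible moves. This follows by induction along the run for $\forall$, and by dependent choice for $\exists$. If such a run is finite, its last move makes it good. If it is infinite, then $\prec$ is not well-founded, so $\bot\in Q$ and the run is again good.

*Completeness.* Let $I$ be the set of states from which $\mathsf m$ run is good, so that $P\subseteq I$. A run is either a stopping move, or a continuing move followed by a run with the same result. Hence (3) holds when $\tau\prec\sigma$ is defined on $I$ as $\sigma\to\tau$.

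This finishes the proof if $\bot\in Q$. Otherwise all good runs are finite.

- For $\forall$, this $\prec$ is well-founded, since an infinite descent would be an infinite run from a state of $I$.
- For $\exists$, let $d(\sigma)$ be the length of a shortest good run from $\sigma\in I$, and redefine $\tau\prec\sigma$ as $d(\tau)<d(\sigma)$. This relation is well-founded, and the first move of a shortest good run is admissible, so (3) still holds. ∎

**Theorem 4 (B).** *For both values of $\mathsf m$, a formula $\{P\}\,\mathtt S\,\{Q,T\}_{\mathsf m}$ is provable if and only if it is true.*

*Proof.* The axioms and (If) are exact by definition. For (Seq), let $R_0$ be the set of states $\tau$ for which $\{\{\tau\}\}\,\mathtt S_2\,\{Q,T\}$ is true. Then

$$\begin{aligned}
&\mathsf m\,o\in[\![\mathtt S_1;\mathtt S_2]\!]\sigma.\ o\in Q\cup\mathsf{br}\,T\\
\iff{}&\mathsf m\,o\in[\![\mathtt S_1]\!]\sigma.\ o\in R_0\cup Q^\bot\cup\mathsf{br}\,T&&(\text{def. }[\![\mathtt S_1;\mathtt S_2]\!]\text{ and }R_0).
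\end{aligned}$$

The second premise of (Seq) says that $R\subseteq R_0$, and the first is increasing in $R$. So (Seq) is exact, with witness $R=R_0$. Rule (While) is exact by Lemma 3.

Each statement has one rule, whose premises concern its strict components. Structural induction concludes. ∎

**Relational formulas.** Index the parameters $R,I,\prec$ by $z$, and require the side conditions for each $z$. The body premises of (While) then form a *single* relational formula, indexed by the pairs $\langle z,\sigma\rangle$ with $\sigma\in I_z\cap B$. This amounts to saving $\sigma$ in fresh auxiliary variables.

The rules remain exact, by taking for each $z$ the parameters constructed above. The same induction, for all $Z$ at once, proves Theorem 4 for relational formulas, with finite derivations.

**Example 5.** Consider `while (n!=0) {f=f*n; n=n-1}` with $P_z=(n=z\wedge f=1)$. Let $\tau\prec\sigma$ mean $\tau(n)<\sigma(n)$.

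- For $z\ge0$, take $Q_z=(f=z!)$ and $I_z=(n\ge0\wedge f\cdot n!=z!)$. Then $\prec$ is well-founded on $I_z$.
- For $z<0$, take $Q_z=\{\bot\}$ and $I_z=(n<0)$. Well-foundedness is not required.

One application of (While) thus proves total correctness for nonnegative inputs and nontermination for negative ones. ■

## II.3 The Other Logics of the Taxonomy

**Corollary 6 (C).** *Every theory of Sect. I.3 has a sound and complete proof system, obtained by adding rules on top of those of Sect. II.1.*

*Proof.* Write $\mathsf A(P,Q)$ for $P\subseteq\widetilde{\mathsf{pre}}(r)Q$, and $\mathsf E(P,Q)$ for $P\subseteq\mathsf{pre}(r)Q$. Both are instances of (1).

- For the natural semantics, they are $\{P\}\,\mathtt S\,\{Q,Q\cap\Sigma\}_\forall$ and $\{P\}\,\mathtt S\,\{Q,Q\cap\Sigma\}_\exists$.
- For the angelic semantics, they are $\{P\}\,\mathtt S\,\{Q\cup\{\bot\},Q\}_\forall$ and $\{P\}\,\mathtt S\,\{Q,Q\}_\exists$.

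Unfolding the definitions gives the following table.

| Inclusion | holds if and only if | fails if and only if |
|---|---|---|
| $\mathsf{post}(r)P\subseteq Q$, or $P\subseteq\widetilde{\mathsf{pre}}(r)Q$ | $\mathsf A(P,Q)$ | $\exists\sigma\in P.\ \mathsf E(\{\sigma\},\neg Q)$ |
| $P\subseteq\mathsf{pre}(r)Q$ | $\mathsf E(P,Q)$ | $\exists\sigma\in P.\ \mathsf A(\{\sigma\},\neg Q)$ |
| $Q\subseteq\mathsf{post}(r)P$ | $\forall o\in Q.\ \exists\sigma\in P.\ \mathsf E(\{\sigma\},\{o\})$ | $\exists o\in Q.\ \mathsf A(P,\neg\{o\})$ |

The other four inclusions of step 2 are contrapositives of these four, with $\neg P,\neg Q$ in place of $P,Q$. A relational inclusion holds when it holds for every $z$, and fails when it fails for some $z$.

For step 3, $\psi\in\mathsf{post}(\rho)\Phi$ when some $\varphi$ with $\varphi\mathrel\rho\psi$ is in $\Phi$. Likewise, $\psi\notin\mathsf{post}(\rho)\Phi$ when every such $\varphi$ is outside $\Phi$.

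Read each equivalence as a rule, with $\exists$ choosing a parameter and $\forall$ giving a family of premises. These rules are exact, and they reduce every formula and its negation to instances of (1). Theorem 4 concludes. ∎

## II.4 Applications

We now treat the three logics whose iteration rules are calculated in [6]. Any exact iteration rule can replace (While) in Theorem 4.

The counterexamples below concern the arXiv text of [6]. Its author has posted corrections that we have not seen in full, so we claim no priority for them.

### II.4.1 The Extended Hoare Logic

The printed rule puts $\langle\sigma,\sigma\rangle$ in a relational invariant for each $\sigma\in P$. When $\bot\notin Q$, it requires a variant to decrease strictly on every pair of that invariant. This is impossible if $P\ne\emptyset$, so the rule cannot prove that `while (false) skip` terminates.

The variant should decrease across one iteration, as it does at an intermediate step of the calculation in [6]. We also free the break postcondition $T$ of the loop from that of the body. With $\mathsf m=\forall$, the repaired rule is

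$$\frac{\begin{array}{c}P\subseteq I\quad\{I\cap B\}\,\mathtt S\,\{R,T'\}\quad R\cap\Sigma\subseteq I\quad(I\setminus B)\cup T'\cup R^\bot\subseteq Q\\[2pt]\bot\notin Q\ \Rightarrow\ \forall\sigma\in I\cap B.\ \{\{\sigma\}\}\,\mathtt S\,\{\{\tau\in I\mid\nu(\tau)<\nu(\sigma)\},\Sigma\}\end{array}}{\{P\}\,\mathtt W\,\{Q,T\}}\tag{4}$$

Here $R\subseteq\Sigma_\bot$ and, when $\bot\notin Q$, $\nu$ maps $I$ to a set with a well-founded relation $<$.

**Proposition 7.** *Rule (4) is exact.*

*Proof.* Its premises imply those of (While): define $\tau\prec\sigma$ as $\nu(\tau)<\nu(\sigma)$ if $\bot\notin Q$, and take ${\prec}=I\times I$ otherwise. Conversely, the premises of (While) imply those of (4) with $R=I\cup Q^\bot$, $T'=Q\cap\Sigma$, and $\nu$ the identity into $\langle I,\prec\rangle$. Lemma 3 concludes. ∎

### II.4.2 Possible Accessibility or Nontermination

With $\mathsf m=\exists$, the repaired rule is

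$$\frac{\begin{array}{c}I^0=\emptyset\qquad\{R^b\}\,\mathtt S\,\{\emptyset,Q\cap\Sigma\}\qquad\{R^d\}\,\mathtt S\,\{Q^\bot,\emptyset\}\qquad\forall n.\ \{R_n\}\,\mathtt S\,\{I^n,\emptyset\}\\[2pt]\forall n.\ I^n\subseteq I^{n+1}\subseteq((Q\cap\Sigma)\setminus B)\cup(B\cap(R^b\cup R^d\cup R_n))\qquad\boxed{P\subseteq\textstyle\bigcup_nI^n}\\[2pt]\text{if }\bot\in Q\text{ then }\{R^\infty\}\,\mathtt S\,\{J,\emptyset\},\ \ \boxed{J\subseteq B\cap R^\infty},\ \ P^\infty\subseteq J;\ \text{ else }P^\infty=\emptyset\end{array}}{\{P\cup P^\infty\}\,\mathtt W\,\{Q,T\}}\tag{5}$$

Up to notation and the irrelevant $T$, the printed rule differs only in the two boxes.

- It has $B\cap R^\infty\subseteq J$, which is unsound. Take $Q=\{\bot\}$, $J=P^\infty=\Sigma$, and all other parameters empty. The rule then proves that every loop may diverge from every state.
- It has $\exists\ell.\ P\subseteq I^\ell$, which is incomplete. For `while (x>0) x=x-1` with $Q=\Sigma$, the set $I^\ell$ contains no state with $x\ge\ell$. So termination from $x\in\mathbb N$ is not derivable by this rule.

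**Proposition 8.** *Rule (5) is exact.*

*Proof.* Suitable sets $R^b,R^d,R_n,R^\infty$ exist exactly when the following two conditions hold, as one sees by taking each set as large as its formula allows.

- Each state of $I^{n+1}$ has a move that stops in $Q$ or continues into $I^n$.
- If $\bot\in Q$, each state of $J$ has a move that continues into $J$.

Under these conditions, each state of $I^n$ has a good run, by induction on $n$. If $\bot\in Q$, each state of $J$ has an infinite run, which is good. This proves soundness.

Conversely, let $I^n$ be the set of states having a good run of at most $n$ moves, and let $J$ be the set of states having an infinite run. Both conditions hold. Split the given precondition into its part $P$ inside $\bigcup_nI^n$ and the remainder $P^\infty$. Each state of $P^\infty$ has an infinite good run. So $P^\infty\subseteq J$, and $P^\infty=\emptyset$ if $\bot\notin Q$. ∎

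### II.4.3 Hoare Incorrectness Logic

For break-free statements, this logic asserts that some state of $P$ has a normal outcome outside $Q$. Its iteration rule in the appendix of [6] asks for states $\sigma_1\in P,\sigma_2,\dots,\sigma_n\notin B\cup Q$, where the last condition is on $\sigma_n$ only. For each $i<n$, the body must have, from $B\cap\{\sigma_i\}$, a normal outcome outside $\neg\{\sigma_{i+1}\}$.

That premise says $\sigma_i\to\sigma_{i+1}$. So the rule asks for a finite run from $P$ with result in $\Sigma\setminus Q$, and it is exact by Lemma 1.

## II.5 Related Work

The semantics, the theories, and the idea of waiving the variant when $\bot\in Q$ are Cousot's [6]. His calculational method is developed further in [7, 8]. Treating nontermination as an outcome in postconditions goes back at least to [11]. The connection $\langle\alpha,\gamma\rangle$ in Theorem 2 is a polarity in the sense of Birkhoff [4].

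The closest rule to (While) is Nipkow's rule for total correctness [14], which also uses a well-founded relation on states and a premise for each initial state. Apart from breaks, it is our case $\mathsf m=\forall$, $\bot\notin Q$. Partial correctness has a separate system there. Apt and Plotkin [1] use ordinal variants. Taking the weakest precondition as invariant is standard in completeness proofs in the style of Cook [5], and the step relation serves as the well-founded relation in both [14] and [6].

For $\mathsf m=\exists$, the distance $d$ is the idea behind Harel's convergence rule [10], and $J$ is a recurrent set [9]. Sound and complete logics for possible reachability and for divergence appear in [2, 15].

Several frameworks combine these cases. Back and von Wright [3] handle angelic and demonic choice with predicate transformers and ordinal-ranked assertions. Mamouras [13] does so for partial correctness. Verscht and Kaminski [17] classify the theories. Total Outcome Logic [12] expresses them in one richer logic, with weighted outcomes, but its semantics requires bounded nondeterminism.

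The individual ingredients of Lemma 3 are therefore classical. Our contribution is that one rule and one argument serve all four cases, and that they suffice for the logics of [6].

## II.6 Conclusion

The soundness and completeness results of [6], once its two rules are repaired, rest on one fact: every (or some) run of a loop is acceptable exactly when every (or some) move respects a suitable invariant and relation. We have reproved the results without the calculational method, which also applies to other semantics and to hyperlogics. The systems of Corollary 6 are built on top of the two structural systems and are not themselves structural.
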